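\documentclass[11pt]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dn}{{\downarrow}\,}
\newcommand{\up}{{\uparrow}\,}

\title{Lattice structures on order complexes, by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.\,M.~Bergman showed that the geometric realization $\Delta(L)$ of the
order complex of a finite lattice $L$ is a topological lattice, and a
subdirect product of copies of $L$. We give a short proof of his theorem,
including its forms for posets and semilattices. One formula, built from
$\max$ and $\min$, gives both operations. Such a formula is continuous and
commutes with rounding, so it need only be checked at the vertices.

We also prove directly the theorem's principal application, that the space
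$\Delta(M_3)$ carries a modular lattice structure but no distributive one.
A single Mayer--Vietoris sequence replaces the theorems of Choe and of
Baker and Stralka on which the earlier proof rests.
\end{abstract}
\maketitle

\section{Extending the operations of $P$ to $\Delta(P)$}\label{S.main}

In \cite{Bergman}, Bergman realizes the order complex of a finite lattice as
a space of $[0,1]$-valued functions, and makes that space a lattice. His
purpose was to address a question of Walter Taylor \cite{Taylor}, to which we
come in \S\ref{S.book}. I will first describe the device that shortens the
proof, then state and prove the theorem, and then compare the argument with
earlier ones.

Posets are taken to be nonempty, and topological lattices to be Hausdorff.
We write $\dn x=\{z\mid z\leq x\}$ for the principal ideal generated by $x$,
and $\up x$ for its dual.

\subsection{Rounding}\label{S.round}
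Let $P$ be a finite poset. As in \cite{Bergman}, we represent each $x\in P$
by the characteristic function of $\dn x$, and we shall call this function
$x$ as well. Thus
\[
P\ \subseteq\ \{0,1\}^P\ \subseteq\ [0,1]^P,
\]
and the pointwise order on the cube $[0,1]^P$ induces the given order on $P$.

For $t\in(0,1]$, let $h_t\colon[0,1]\to\{0,1\}$ round the numbers $\geq t$ up
to $1$, and all others down to $0$. Then
\begin{gather}
\text{$h_t$ commutes with $\max$ and $\min$, and fixes $0$ and $1$;}
\label{d.hom}\\
\text{$r\leq s$ if and only if $h_t(r)\leq h_t(s)$ for all $t\in(0,1]$.}
\label{d.order}
\end{gather}
Indeed, $h_t$ is an isotone map of chains, and if $r>s$ then
$h_r(r)>h_r(s)$.

We apply $h_t$ pointwise to functions $f\in[0,1]^P$, so that $h_t(f)$ is the
characteristic function of the set $f_t=\{z\in P\mid f(z)\geq t\}$.
Statements \eqref{d.hom} and \eqref{d.order} carry over to functions. The
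space we are interested in is
\[
\Delta(P)\ =\ \{f\in[0,1]^P\mid h_t(f)\in P\text{ for all }t\in(0,1]\},
\]
with the topology and order it inherits from the cube. In other words, it
consists of the functions all of whose sets $f_t$ are principal ideals.

The plan is to express each thing we want to know by means of $\max$ and
$\min$. Rounding then reduces it to the corresponding fact about $P$.

\subsection{The theorem}\label{S.thm}
Recall that one obtains a geometric realization of the order complex of $P$
by placing the elements of $P$ at affinely independent points of a Euclidean
space, and taking the union of the convex hulls of the chains of $P$.

\begin{theorem}[Bergman {\cite[Theorem 1]{Bergman}}]\label{T.main}
Let $P$ be a finite poset.

\textup{(i)} $\Delta(P)$ is a geometric realization of the order complex of
$P$. The maps $h_t\colon\Delta(P)\to P$ are isotone and separate points.

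\textup{(ii)} If $P$ has pairwise meets, then $\Delta(P)$ has pairwise meets,
which are continuous and are preserved by every $h_t$. The same holds for
joins. Thus, in the respective cases,
\[
(f\wedge g)_t=f_t\cap g_t,\qquad (f\vee g)_t=f_t\vee g_t,
\]
the last join being taken among principal ideals. The meet $f\wedge g$ is the
pointwise minimum of $f$ and $g$.

\textup{(iii)} If $P$ has pairwise joins and a least element $0$, then
$f\in[0,1]^P$ lies in $\Delta(P)$ if and only if
\begin{equation}\label{d.ids}
f(0)=1\quad\text{and}\quad f(x\vee y)=\min(f(x),f(y))\quad(x,y\in P).
\end{equation}

\textup{(iv)} For a finite lattice $L$, the space $\Delta(L)$ is a
topological lattice, defined within $[0,1]^L$ by \eqref{d.ids}. It has $L$ as
a sublattice, and the $h_t$ make it a subdirect product of copies of $L$.
\end{theorem}

\begin{proof}
(i) The functions $x\in P$ are linearly independent, since their matrix of
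values is unitriangular if $P$ is listed in an order extending $\leq$. So we
must show that $\Delta(P)$ is the set of convex combinations of chains.
Such a combination can be written
\[
f=\sum_{i=1}^n(t_i-t_{i+1})\,x_i,\qquad
x_1<\dots<x_n,\quad 1=t_1>\dots>t_{n+1}=0.
\]
Here $f(z)$ is $t_j$ for the least $j$ with $z\leq x_j$, or $0$ if there is
no such $j$. Hence $h_t(f)=x_i$ for $t_{i+1}<t\leq t_i$, and $f\in\Delta(P)$.
Conversely, if $f\in\Delta(P)$, then the elements $h_t(f)\in P$ decrease as
$t$ increases, so they form a chain, and $f=\int_0^1h_t(f)\,dt$ is a convex
combination of them. The assertion about the $h_t$ follows from
\eqref{d.order}.

(ii) Let $*$ be whichever of $\wedge$, $\vee$ is given on $P$. Define a
continuous operation $\diamond$ on the whole cube by
\begin{equation}\label{d.op}
(f\diamond g)(z)\ =\ \max_{x,y\in P:\ z\leq x*y}\ \min(f(x),g(y)).
\end{equation}
(The index set is nonempty, as $z=z*z$.) For $a,b\in P$, the function
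$a\diamond b$ is the characteristic function of the set of $z$ such that
$z\leq x*y$ for some $x\leq a$ and $y\leq b$. Since $*$ is isotone, this set
is $\dn(a*b)$; that is, $a\diamond b=a*b$. So for $f,g\in\Delta(P)$,
\eqref{d.hom} gives
\[
h_t(f\diamond g)\ =\ h_t(f)\diamond h_t(g)\ =\ h_t(f)*h_t(g)\ \in\ P.
\]
Thus $f\diamond g\in\Delta(P)$. By \eqref{d.order}, the $h_t$ embed
$\Delta(P)$ as a poset in $P^{(0,1]}$, and the last display says that
$f\diamond g$ is the meet, respectively the join, of $f$ and $g$ in that
poset. A fortiori it is so in $\Delta(P)$. Finally, $\min(a,b)=a\wedge b$ for
$a,b\in P$, so $\min(f,g)$ and $f\wedge g$ have the same roundings, and are
equal.

(iii) By \eqref{d.hom} and \eqref{d.order}, $f$ satisfies \eqref{d.ids} if
and only if every $h_t(f)$ does. For the characteristic function of a set,
\eqref{d.ids} says that the set is a nonempty downset closed under joins. As
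$P$ is finite, these sets are just the principal ideals.

(iv) This follows from (i)--(iii), since each $h_t$ fixes $L$ pointwise, and
is therefore onto.
\end{proof}

\subsection{Relation to earlier proofs}\label{S.earlier}
The space $\Delta(P)$, its maps $h_t$ to $P$, and the decomposition of a
function along its level sets are all in \cite[\S\S1.1--1.2]{Bergman}. There
the meet and join are constructed separately. Three descriptions of the join
are offered, the third of which amounts to \eqref{d.op} with $*=\vee$.
Continuity comes from an estimate on level sets \cite[\S2.1]{Bergman}, and
\eqref{d.ids} from a further argument. What we have changed is to let both
$h_t$ and \eqref{d.op} act on the whole cube. Meets and joins then become one
case, continuity needs no estimate, and closure under the operations, the
homomorphism property and \eqref{d.ids} are all read off from
\eqref{d.hom} and \eqref{d.order}.

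One can also get the operations by applying geometric realization to
$*\colon P\times P\to P$, given the homeomorphism
$\Delta(P\times P)\cong\Delta(P)\times\Delta(P)$; compare
\cite[\S\S5.3--5.6]{Bergman}. Drinfeld \cite{Drinfeld} explains that
homeomorphism by regarding points as monotone step functions, like our
$t\mapsto h_t(f)$, with a metric that induces the usual topology. The proof
above needs neither the product theorem nor a comparison of topologies.

The device itself is borrowed. Formula \eqref{d.op} is an instance of Zadeh's
extension principle for fuzzy sets \cite{Zadeh}, whose behavior on level sets
was studied by Nguyen \cite{Nguyen}. Testing a max--min expression on
$\{0,1\}$-valued inputs is known in signal processing as threshold
decomposition \cite{WCG}, and in the theory of sorting networks as the
zero--one principle.

\section{Taylor's question, and a book with three pages}\label{S.book}

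Taylor asked whether a space can admit a structure of modular topological
lattice without admitting a distributive one. Let $M_3$ be the lattice
consisting of $0$, $1$ and three pairwise incomparable elements. Then
$\Delta(M_3)$ is a ``book'' of three triangles with a common edge, and Taylor
showed that it is such a space \cite[Proposition~7]{Bergman}. He used a
theorem of Choe \cite{Choe} equating breadth with dimension, and the
embedding theorem of Baker and Stralka \cite{BS}, to show that a distributive
structure would force the book into the plane.

We shall go the other way, and show that a distributive structure would force
a $3$-cube into the book. For this we need to look at only one point.

\subsection{Deleting a point from a lattice}\label{S.delete}
Homology will mean singular homology over $\mathbb Z$. Besides the
Mayer--Vietoris sequence for a union of two open sets \cite[\S2.2]{Hatcher},
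we use two textbook facts. First, in a path-connected Hausdorff space, any
two distinct points are joined by an arc \cite[\S31]{Willard}. Second, a
continuous injection from an open subset of $\mathbb R^3$ to $\mathbb R^3$
has open image (Invariance of Domain, \cite[Theorem~2B.3]{Hatcher}).

\begin{proposition}\label{P.cube}
Let $X$ be a compact path-connected distributive topological lattice, and let
$n\geq2$. If $H_1(X-\{p\})$ has rank at least $n-1$ for some $p\in X$, then
$X$ contains a homeomorphic copy of $[0,1]^n$.
\end{proposition}

\begin{proof}
The sets $\dn x$ are closed and have the finite intersection property, so $X$
has a least element $0$; dually it has a greatest element $1$. Each interval
$[a,b]$ of $X$ is path-connected, being the image of $X$ under
$x\mapsto(x\vee a)\wedge b$.

The open sets $U=X-\dn p$ and $V=X-\up p$ have union $X-\{p\}$, and their
intersection $W$ is the set of elements incomparable with $p$. Let $\gamma$
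be a path from $0$ to $1$. Since $U$ is an upset, $(x,s)\mapsto
x\vee\gamma(s)$ is a homotopy within $U$ from the identity to a constant.
Hence $H_1(U)=0$, and dually $H_1(V)=0$. So we have an exact sequence
\[
0\ \to\ H_1(X-\{p\})\ \to\ H_0(W)\ \to\ H_0(U)\oplus H_0(V).
\]
This embeds $H_1(X-\{p\})$ in the group of integer combinations of path
components of $W$ with coefficient sum zero. We can therefore choose
$a_1,\dots,a_n$ in distinct path components of $W$.

I claim that $a_i\wedge a_j\leq p$ for $i\neq j$. If not, the intervals
$[a_i\wedge a_j,\,a_i]$ and $[a_i\wedge a_j,\,a_j]$ would both lie in $W$,
and would connect $a_i$ to $a_j$ there.

Put $b_i=a_i\vee p$. Then $b_i>p$, and by distributivity
$b_i\wedge b_j=(a_i\wedge a_j)\vee p=p$ for $i\neq j$. Consequently, if
$x_j\in[p,b_j]$ for each $j$, then
\[
b_i\wedge(x_1\vee\dots\vee x_n)\ =\ \bigvee_j\,(b_i\wedge x_j)\ =\
x_i\vee p\ =\ x_i.
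\]
So the join map $[p,b_1]\times\dots\times[p,b_n]\to X$ has a continuous left
inverse, and is an embedding. Each of the $n$ factors contains an arc.
\end{proof}

\subsection{The book}\label{S.M3}
It remains to choose the point to delete.

\begin{corollary}[Bergman and Taylor {\cite[\S3.1]{Bergman}}]\label{C.M3}
The topological lattice $\Delta(M_3)$ is modular, and there is no
distributive topological lattice with the same underlying space.
\end{corollary}

\begin{proof}
Modularity passes from $M_3$ to its subdirect power $\Delta(M_3)$.

Let $p$ be the midpoint of the edge common to the three triangles. Radial
projection from $p$, within each triangle, gives a deformation retraction of
$\Delta(M_3)-\{p\}$ onto the other six edges. These form a connected graph on
five vertices, so $H_1(\Delta(M_3)-\{p\})$ has rank $2$.

By Proposition~\ref{P.cube}, a distributive structure would yield an
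embedding $[0,1]^3\to\Delta(M_3)$. The inverse images of the three triangles
would be closed sets covering the cube, so one of them would have nonempty
interior. A nonempty open subset of $\mathbb R^3$ would thus map continuously
and injectively into a plane, contradicting Invariance of Domain.
\end{proof}

\section{Credits and notes}\label{S.notes}

Theorem~\ref{T.main} and Corollary~\ref{C.M3} are results of \cite{Bergman};
what this note offers is their proofs. No result of that paper has been
assumed. The sources of \S\ref{S.main} are given in \S\ref{S.earlier}.

I have not seen Proposition~\ref{P.cube} elsewhere, but its ingredients have
clear precedents. Wallace \cite{Wallace} showed that deleting a convex set
from a connected topological lattice leaves at most two pieces. Bergman's
proof of the one-point case \cite[\S3.4]{Bergman} uses our sets $U$ and $V$,
and our argument carries that idea from $H_0$ to $H_1$. Contracting by taking
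joins with a path is standard (see \cite{DS} and \cite[\S5.1]{Bergman}). So
is embedding a product of intervals in a distributive lattice in order to
bound its dimension from below (compare \cite{Anderson}). A two-dimensional
modular nondistributive lattice that does not embed in the plane was
constructed much earlier by Edmondson \cite{Edmondson}.

The general criterion for embeddability in $\mathbb R^n$ that Taylor drew
from \cite{Choe} and \cite{BS} has been bypassed here, not reproved. That
criterion has other uses; in particular, Aten \cite{Aten} applies it to books
of higher dimension, which we have not treated.

\end{document}
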